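\documentclass[reqno,oneside]{amsbook}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{opq}[thm]{Problem}
\newtheorem*{cau}{Caution}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{section}{chapter}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand*{\C}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\D}{\mathscr D}
\newcommand*{\Gh}{G^{\mathrm h}}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\dd}{\,\mathrm d}
\newcommand*{\is}[2]{\langle#1,#2\rangle}

\begin{document}
\title{The Moment Problem on Seminormal $*$-Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problems of characterizing perfect and semiperfect
semigroups are solved for countable seminormal
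$*$-semigroups, with no restriction on the involution, the
rank or the number of archimedean components. In this class
the scalar and the matrix moment problems are shown to be
solvable simultaneously. The characterization of perfectness
holds whenever the components have nonempty conductors.
\end{abstract}
\maketitle

\chapter{Preliminaries}

\section{Introduction}
Hamburger's theorem says that a real sequence
$\{\varphi(n)\}_{n=0}^\infty$ consists of the moments of a
measure on $\R$ exactly when the kernel $\varphi(m+n)$ is
positive semidefinite. The analogous statement for double
sequences is false (see \cite{BCJ,Sch}), and so is the one for
the complex moment problem. For functions on the nonnegative
rationals it is true again, and the representing measure is
even unique (see \cite[Chapter 6]{BCR}). Each of these facts is
a statement about a commutative semigroup $S$ with involution.
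One calls $S$ \emph{semiperfect} if every positive definite
function on $S$ is an integral of characters, and
\emph{perfect} if, in addition, the measure is always unique.
The problem of describing these two classes in algebraic terms
goes back to the monograph of Berg, Christensen and Ressel
\cite{BCR}.

Most of what is known about perfectness has the form of
sufficient conditions which ask for divisibility. Perfectness
was proved for $*$-divisible semigroups by Bisgaard and Ressel
\cite{BR}, for certain subsemigroups of perfect semigroups by
Nakamura and Sakakibara \cite{NaS}, and for conelike semigroups
in $\Q^k$ by Nishio and Sakakibara \cite{NiS}; a weaker
divisibility condition is given in \cite{BS2}. Bisgaard
\cite{B1} characterized the perfect groups. Bisgaard and
Sakakibara \cite{BS1} reduced the general problem to
subsemigroups of rational vector spaces.

Semiperfectness has been characterized under finiteness
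assumptions. For the identical involution this was done for
subsemigroups of $\Z^k$ by Sakakibara \cite{Sak}, and for
finitely generated semigroups by Bisgaard \cite{B5}. The
$C$-finite semigroups were treated in \cite{B4}. The last paper
also gives a necessary condition for finitely generated
semigroups with arbitrary involution, and its abstract announces
that the condition is sufficient; we know of no published proof.
The best known examples with a nontrivial involution are the
group $\Z^2$ and the half-plane $\{(m,n)\colon m+n\geq0\}$, both
with $(m,n)^*=(n,m)$ (see \cite{B2} and \cite{StSz}; see also
\cite{SS}). In general, solvability of the scalar moment problem
does not imply solvability of the matrix one (see \cite{B6}).

In this paper we assume neither divisibility nor finite
generation. We work with \emph{seminormal} semigroups, whose
symmetric archimedean components are root-closed. Among
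semigroups whose characters separate points, this class contains
all groups, all semilattices of groups, and all intersections of
a subgroup of a real vector space with a convex cone. We show
that everything is decided by the \emph{gradings} of the
components, that is, by their involution-invariant homomorphisms
into $\Z$. A seminormal semigroup is perfect if and only if no
component has a nonzero grading (see Theorem \ref{perfect},
which needs only nonempty conductors). It is semiperfect if and
only if no component has two independent gradings and no grading
dominates a nonzero antisymmetric homomorphism into $\R$ (see
Theorem \ref{semiperfect}). The first of the two forbidden
configurations is that of the real two-dimensional moment
problem, and the second is that of the complex moment problem.
Thus the two classical counterexamples account for all failures
of semiperfectness in this class. When they are absent, the
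matrix moment problem is solvable too.

Finitely generated semiperfect semigroups turn out to be
seminormal, so we also obtain a full proof of their
classification (see Theorem \ref{fg}). In view of \cite{B4}, we
claim no priority for that statement. For arbitrary countable
semigroups we prove that our conditions are necessary, and that
solvability of the matrix problem passes from the components to
the whole semigroup (see Theorem \ref{glue}). We do not obtain a
characterization in that generality (see Problem \ref{open}).

The main step of the proof is carried out on a single component,
for a representation whose weak commutant, in the sense of
Powers \cite{Pow}, is trivial. Roots of a given element need not
exist. In their place we use dense subgroups of $\R^k$, which
Pontryagin's freeness criterion supplies, and on which the
representation becomes a Laplace transform.

\begin{cau}
All semigroups in this paper are countable and commutative, and
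are written additively. The moment problem is considered only on
semigroups with a neutral element.
\end{cau}

\section{Notations and prerequisites}
The positive and the nonnegative integers are denoted by $\N$
and $\Z_+$, and the indicator of a set $X$ by $\one_X$. A
\emph{$*$-monoid} is a semigroup $S$ with a neutral element $0$
and an additive involution $s\mapsto s^*$. An element $s$ is
\emph{hermitian} if $s=s^*$. A \emph{character} of $S$ is a map
$\sigma\colon S\to\C$ such that $\sigma(0)=1$,
$\sigma(s+t)=\sigma(s)\sigma(t)$ and
$\sigma(s^*)=\overline{\sigma(s)}$. The characters form a closed
subset $\widehat S$ of the Polish space $\C^S$. The $*$-algebra
$\C[S]$ has the basis $\{x^s\}_{s\in S}$. For $p=\sum p_sx^s$ we
put $\hat p(\sigma)=\sum p_s\sigma(s)$.

A function $\varphi\colon S\to M_n(\C)$ is \emph{positive
definite} if $\sum_{i,j}\is{\varphi(s_i+s_j^*)u_i}{u_j}\geq0$
for all finite families $s_i\in S$, $u_i\in\C^n$. It is a
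\emph{moment function} if there is a positive $M_n(\C)$-valued
Borel measure $\mu$ on $\widehat S$ such that
\[
\varphi(s)=\int_{\widehat S}\sigma(s)\dd\mu(\sigma),\qquad s\in S,
\]
all integrands being integrable with respect to $\tr\mu$.
Perfectness and semiperfectness refer to $n=1$. We say that $S$
is \emph{completely semiperfect} if positive definite functions
are moment functions for every $n$. Scalar positive definite
functions are the same thing as \emph{positive functionals} on
$\C[S]$, that is, linear functionals $L$ with $L(p^*p)\geq0$. If
$L(F)<0$ for such an $L$ and some $F$ with $\hat F\geq0$, then
$S$ is not semiperfect.

We call $S$ \emph{separative} if its characters separate its
points. Positive definite functions factor through the greatest
separative quotient of $S$ (see \cite{B3}), so nothing is lost
by stating our results for separative $*$-monoids.

We use two classical theorems. The first is Pontryagin's
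criterion (see \cite[Theorem 19.1]{Fu}).
\begin{equation}\label{pontr}
\begin{minipage}{.85\textwidth}\em
A countable torsion-free abelian group is free if all its
subgroups of finite rank are finitely generated.
\end{minipage}
\end{equation}
The second is the multidimensional form of Widder's theorem (see
\cite{Dev,Shu}).
\begin{equation}\label{widder}
\begin{minipage}{.85\textwidth}\em
Let $U\subseteq\R^k$ be an open cube centred at $0$. If
$F\colon2U\to\R$ is continuous and the kernel $F(x+x')$ is
positive semidefinite on $U$, then there is a positive measure
$\nu$ on $\R^k$ such that $F(x)=\int e^{x\cdot y}\dd\nu(y)$ for
$x\in2U$.
\end{minipage}
\end{equation}
Recall also that a closed subgroup of $\R^k$ is the direct sum
of a subspace and a lattice. Hence it is finitely generated if
it contains no line. If it is proper, then some nonzero linear
functional takes only integer values on it.

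Finally, if $k\in\{1,2\}$ and $\{u_n\}_{n\in\Z^k}$ is a finitely
supported family in a Hilbert space, then
\begin{equation}\label{diag}
\sum_{m,n}e^{3|m+n|^2}\is{u_m}{u_n}\geq
\frac12\sum_ne^{12|n|^2}\|u_n\|^2 .
\end{equation}
Indeed, $3|m+n|^2=6|m|^2+6|n|^2-3|m-n|^2$ and
$\sum_{n\neq0}e^{-3|n|^2}<\frac12$.

\chapter{Preparatory Concepts}
This chapter reduces the moment problem to archimedean
components. Section \ref{s-rep} translates it into the language
of representations. The reduction is carried out in Section
\ref{s-comp} (see Theorem \ref{glue}). Section \ref{s-cone}
collects the facts on convexity that are needed later.

\section{Representations}\label{s-rep}
Let $\D$ be a complex inner product space of at most countable
dimension. A \emph{representation} of a $*$-monoid $S$ on $\D$
assigns to each $s\in S$ a linear map $\pi(s)\colon\D\to\D$ so
that $\pi(0)=I$, $\pi(s+t)=\pi(s)\pi(t)$ and
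$\is{\pi(s)\xi}{\eta}=\is{\xi}{\pi(s^*)\eta}$. We extend $\pi$
linearly to $\C[S]$. A nilpotent symmetric operator is zero, and
therefore
\begin{equation}\label{nil}
\pi(p)^m=0\implies\pi(p^*p)=0\implies\pi(p)=0,\qquad
p\in\C[S],\ m\in\N .
\end{equation}
We call $\pi$ \emph{scalar} if every $\pi(s)$ is a multiple of
$I$. The \emph{weak commutant} $\pi'$ consists of the bounded
operators $T$ on the completion of $\D$ such that
\[
\is{T\pi(s)\xi}{\eta}=\is{T\xi}{\pi(s^*)\eta},\qquad
s\in S,\ \xi,\eta\in\D .
\]
It is a linear space closed under adjoints. By the GNS
construction, a positive definite $\varphi\colon S\to M_n(\C)$
has the form $\varphi(s)=V^*\pi(s)V$, where $V\colon\C^n\to\D$
and $\D$ is spanned by $\pi(S)V\C^n$.

The next lemma gathers standard arguments; compare \cite{BSt}
for the scalar case of (i) and (ii).

\begin{lem}\label{soft}
Let $S$ be a $*$-monoid. Then the following assertions are valid:
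\begin{enumerate}
\item[(i)] the $M_n(\C)$-valued moment functions form a convex
cone which is closed under pointwise convergence,
\item[(ii)] a positive definite $\varphi$ is a moment function
if and only if $\sum_s\tr(F_s\varphi(s))\geq0$ for every
finitely supported family $\{F_s\}\subseteq M_n(\C)$ such that
$\sum_s\sigma(s)F_s\geq0$ for all $\sigma\in\widehat S$,
\item[(iii)] if $S$ is completely semiperfect and $\pi$ is a
representation of $S$ on $\D$, then there is a spectral measure
$E$ on $\widehat S$, acting in a Hilbert space containing $\D$,
such that $\pi(s)\subseteq\int\sigma(s)\dd E(\sigma)$ for all
$s\in S$,
\item[(iv)] if every representation $\pi$ of $S$ with
$\pi'=\C I$ is scalar, then $S$ is completely semiperfect.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mu_j$ represent $\varphi_j$ and let
$\varphi_j\to\varphi$. Then
$\sup_j\int|\sigma(s)|^2\dd\tr\mu_j<\infty$ for each $s$. As $S$
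is countable, Chebyshev's inequality shows that $\{\tr\mu_j\}$
is tight. The same bounds make each coordinate function
uniformly integrable. So any weak limit point of $\{\mu_j\}$
represents $\varphi$.

(ii) Necessity is clear. For sufficiency, apply the Hahn--Banach
theorem to the closed cone in (i), within the real space of
functions $\psi$ with $\psi(s^*)=\psi(s)^*$. This cone contains
$\sigma(\cdot)A$ for all $\sigma\in\widehat S$ and $A\geq0$, so
a separating functional is given by a family $\{F_s\}$ of the
stated kind.

(iii) Let $\{e_i\}$ be an orthonormal Hamel basis of $\D$. For
each $n$ take a measure representing the function
$[\is{\pi(\cdot)e_j}{e_i}]_{i,j\leq n}$. The proof of (i) and a
diagonal argument give complex measures $\mu_{\xi,\eta}$,
sesquilinear in $\xi,\eta\in\D$, such that $\mu_{\xi,\xi}\geq0$
and $\int\sigma(s)\dd\mu_{\xi,\eta}=\is{\pi(s)\xi}{\eta}$. By
Naimark's theorem, $\mu_{\xi,\eta}=\is{E(\cdot)\xi}{\eta}$ for a
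spectral measure $E$. If $\zeta=\int\sigma(s)\dd E\,\xi$, then
$\|\zeta\|^2=\is{\zeta}{\pi(s)\xi}=\|\pi(s)\xi\|^2$, whence
$\zeta=\pi(s)\xi$.

(iv) Let $\varphi$ be positive definite. Choose $c_s>0$ so that
the functional $\ell(\psi)=\sum_sc_s\tr\psi(s+s^*)$ satisfies
$\ell(\varphi)\leq1$. The positive definite $\psi$ with
$\ell(\psi)\leq1$ form a closed convex set. It is compact,
because $\|\psi(s)\|^2\leq\tr\psi(0)\tr\psi(s+s^*)$. Let
$\psi=V^*\pi(\cdot)V$ be a nonzero extreme point of this set,
written in GNS form. Since $\ell$ is additive, $\psi$ spans an
extreme ray of the cone of positive definite functions. If
$T\in\pi'$ and $0\leq T\leq I$, then $V^*T\pi(\cdot)V$ and
$V^*(I-T)\pi(\cdot)V$ are positive definite. They are therefore
multiples of $\psi$, and so $T\in\C I$. Thus $\pi'=\C I$. By
assumption, $\psi=\sigma(\cdot)\psi(0)$ for a character
$\sigma$. Now apply the Krein--Milman theorem and (i).
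\end{proof}

\section{Archimedean components}\label{s-comp}
Let $S$ be a separative $*$-monoid. Write $s\preceq t$ if
$s+u=mt$ for some $u\in S$ and $m\in\N$. The equivalence classes
of this preorder are subsemigroups, called the
\emph{archimedean components} of $S$. They are partially ordered
by $\preceq$. A component $H$ is \emph{symmetric} if $H^*=H$, or
equivalently if it contains a hermitian element.

Let $H$ be a symmetric component, and put
$X_H=\{s\in S\colon s\preceq h\}$, where $h\in H$ is arbitrary.
Then $\one_{X_H}$ is a character and $X_H+H\subseteq H$. Every
character of $S$ vanishes either everywhere on $H$ or nowhere on
$X_H$. Hence $H$ is cancellative, and it embeds in the $*$-group
$G_H=H-H$. The formula $[s]=(s+h)-h$ defines a $*$-homomorphism
$X_H\to G_H$ which is the identity on $H$. For
$\gamma\in\widehat{G_H}$ put
\[
\tilde\gamma(s)=\gamma([s])\ \text{ if }s\in X_H,\qquad
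\tilde\gamma(s)=0\ \text{ otherwise.}
\]
Then $\gamma\mapsto\tilde\gamma$ is a continuous injection of
$\widehat{G_H}$ into $\widehat S$. The group $G=G_H$ has the
following property:
\begin{equation}\label{arch}
\text{for all $g\in G$ and $h\in H$ there is $m\in\N$ such that
$mh+g\in H$.}
\end{equation}
Indeed, if $g=u-v$ with $u,v\in H$ and $mh=v+w$, then
$mh+g=u+w\in H$.

The \emph{root closure} of $H$ is
$\overline H=\{g\in G_H\colon mg\in H\text{ for some }m\in\N\}$.
The \emph{conductor} of $H$ is
$\{c\in H\colon c+\overline H\subseteq H\}$. We say that $S$ is
\emph{seminormal} if it is separative and $H=\overline H$ for
every symmetric component $H$.

A \emph{$*$-ideal} of $H$ is a nonempty set $J=J^*\subseteq H$
with $J+H\subseteq J$. It generates $G_H$ and satisfies
\eqref{arch}. We write $J^0$ for $J$ with a new neutral element
adjoined. The characters of $J^0$ are the restrictions of those
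of $G_H$, together with the one that vanishes on $J$.

\begin{thm}\label{glue}
Let $S$ be a separative $*$-monoid. Suppose that every symmetric
component of $S$ has a $*$-ideal $J$ such that $J^0$ is
completely semiperfect. Then $S$ is completely semiperfect.
\end{thm}

\begin{proof}
Assume first that $S$ has finitely many components. Let
$\varphi=V^*\pi(\cdot)V$ be positive definite, in GNS form. By
\eqref{nil}, if $\pi(s)=0$ and $s\preceq t$, then $\pi(t)=0$. We
use induction on the number of symmetric components on which
$\pi$ does not vanish. If there is none, then $\varphi=0$.
Otherwise let $H$ be a maximal one, and let $G=G_H$. If
$a\notin X_H$ and $h\in H$, then the component of $a+a^*+h+h^*$
lies strictly above $H$. So $\pi(a+h)=0$.

Let $J$ be the given $*$-ideal of $H$, and let $E$ be the
spectral measure that Lemma \ref{soft}(iii) attaches to the
representation of $J^0$ defined by $\pi$. Put $Q=E(\widehat G)$
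and $\rho(a)=\int_{\widehat G}\tilde\gamma(a)\dd E(\gamma)$. We
claim that $\D$ lies in the domain of $\rho(a)$ and
\begin{equation}\label{Qpi}
Q\pi(a)\xi=\rho(a)\xi,\qquad a\in S,\ \xi\in\D .
\end{equation}
Fix $h\in J+H$, so that $h+X_H\subseteq J$. Let
$\varDelta\subseteq\widehat G$ be a Borel set on which
$\tilde\gamma(a)$, $\gamma(h)$ and $1/\gamma(h)$ are bounded.
Then
\[
\int_\varDelta\gamma(h)\dd E\,\pi(a)\xi=E(\varDelta)\pi(h+a)\xi
=\int_\varDelta\gamma(h)\tilde\gamma(a)\dd E\,\xi ;
\]
for $a\notin X_H$ the last two expressions are both zero. Hence
$E(\varDelta)\pi(a)\xi=\int_\varDelta\tilde\gamma(a)\dd E\,\xi$.
Letting $\varDelta$ increase to $\widehat G$ gives \eqref{Qpi}.

The function $\varphi_1=V^*\rho(\cdot)V$ is a moment function on
$S$. By \eqref{Qpi}, the difference
$\varphi_2=\varphi-\varphi_1$ satisfies
\[
\is{\varphi_2(a+b^*)u}{v}=\is{(I-Q)\pi(a)Vu}{(I-Q)\pi(b)Vv}.
\]
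So $\varphi_2$ is positive definite, and its GNS representation
acts on $(I-Q)\D$ by $\pi_2(a)(I-Q)\xi=(I-Q)\pi(a)\xi$. Thus
$\pi_2$ vanishes wherever $\pi$ does. It also vanishes on $J$,
and hence on $H$. By induction, $\varphi_2$ is a moment
function, and so is $\varphi$.

In the general case let $\{F_s\}$ be as in Lemma \ref{soft}(ii).
The $*$-submonoid generated by its support meets finitely many
components. Their union $S_0$ is a separative $*$-submonoid
which has exactly these components. If
$\sigma\in\widehat{S_0}$, then there is a largest component $H$
of $S_0$ on which $\sigma$ does not vanish. It is symmetric, and
$\sigma=\tilde\gamma|_{S_0}$, where $\gamma\in\widehat{G_H}$
extends $\sigma|_H$. Hence $\sum_s\sigma(s)F_s\geq0$ for all
$\sigma\in\widehat{S_0}$. Since $\varphi|_{S_0}$ is a moment
function, $\sum_s\tr(F_s\varphi(s))\geq0$. Lemma \ref{soft}(ii)
finishes the proof.
\end{proof}

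\section{Cones and gradings}\label{s-cone}
Let $G$ be a $*$-group, let $\Gh$ be its subgroup of hermitian
elements, and let $H$ be a nonempty $*$-subsemigroup of $G$
which satisfies \eqref{arch}. Then $G=H-H$, so additive maps on
$H$ extend uniquely to $G$. If $0\in H$, then $H=G$.

A \emph{grading} of $H$ is an additive map $d\colon H\to\Z$ such
that $d(h^*)=d(h)$. The group of all gradings is denoted by
$\Gamma(H)$. A \emph{twist} of $d\in\Gamma(H)$ is a nonzero
additive map $\alpha\colon H\to\R$ such that
\[
\alpha(h^*)=-\alpha(h)\quad\text{and}\quad|\alpha(h)|\leq d(h),
\qquad h\in H .
\]
Restriction to $\Gh$ embeds $\Gamma(H)$ in $\Hom(\Gh,\Z)$, and
composition with $g\mapsto g+g^*$ embeds $\Hom(\Gh,\Z)$ in
$\Gamma(H)$. So these two groups have the same rank. The
following condition is the central one in this paper.
\begin{equation}\tag{G}\label{G}
\text{The rank of $\Gamma(H)$ is at most $1$, and no grading of
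$H$ has a twist.}
\end{equation}

We call $H$ a \emph{cone} in $G$ if it is also root-closed, that
is, if $mg\in H$ with $m\in\N$ and $g\in G$ implies $g\in H$.
The root closure of a symmetric component is a cone.

\begin{lem}\label{openness}
Let $H$ be a cone in $G$, and let $N\subseteq\Gh$ be a subgroup
with $H+N=H$. Suppose that $h\in H$, $q_i\in\Gh$, $m_i\in\N$ and
$m_ih\pm q_i\in H$ for $i=1,\dots,k$. If $q\in\Gh$ and
$lq-\sum l_iq_i\in N$ for integers $l,l_i$ with
$\sum m_i|l_i|<l$, then $h+q\in H$.
\end{lem}

\begin{proof}
Modulo $N$, the element $l(h+q)$ equals
$(l-\sum m_i|l_i|)h+\sum|l_i|(m_ih\pm q_i)$ for suitable signs.
Hence it belongs to $H$.
\end{proof}

\begin{lem}\label{half}
Let $H$ be a cone in $G$, and let $d$ be a grading which is
positive on $H$ and has no twist. If $H+k+k^*\subseteq H$ for
all $k\in\ker d$, then $H=\{g\in G\colon d(g)>0\}$.
\end{lem}

\begin{proof}
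Fix $h_0\in H$ and put
\[
p(x)=\inf\{a/b\colon a\in\Z,\ b\in\N,\ ah_0-bx\in H\},\qquad x\in G.
\]
This is finite by \eqref{arch} and the bound
$p(x)\geq d(x)/d(h_0)$. The function $p$ is subadditive and
$p(mx)=mp(x)$ for $m\in\Z_+$, so it defines a sublinear function
on $G\otimes\Q$. By \eqref{arch}, $p(-h)<0$ for $h\in H$. Let
$g\notin H$. As $H$ is root-closed, $p(-g)\geq0$. The
Hahn--Banach theorem gives an additive $f\leq p$ with
$f(-g)=p(-g)$. Thus $f>0$ on $H$ and $f(g)\leq0$.

If $k\in\ker d$, then $f(h_0)+mf(k+k^*)>0$ for all $m\in\Z$, so
$f(k+k^*)=0$. Hence $f(x)+f(x^*)=\beta d(x)$ for some $\beta>0$.
The map $\alpha(x)=(f(x)-f(x^*))/\beta$ satisfies
$|\alpha|\leq d$ on $H$, and so $\alpha=0$. Therefore
$d(g)=2f(g)/\beta\leq0$.
\end{proof}

The first part of the next proof uses midpoints of lattice
points in the manner of Reznick's mediated sets (see \cite{Rez}).

\begin{lem}\label{laplace}
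Let $\varLambda\subseteq\Q^k$ be a dense subgroup of $\R^k$, and
let $U$ be an open cube centred at $0$. Then there is an open
cube $U_0$ centred at $0$, with $2U_0\subseteq U$, which has the
following property. Suppose that
$F\colon\varLambda\cap U\to[0,\infty)$ satisfies
\[
2F(x)\leq F(x+r)+F(x-r)\quad\text{whenever }
x,x\pm r\in\varLambda\cap U,
\]
and that the kernel $F(x+x')$ is positive semidefinite on
$\varLambda\cap U_0$. Then there is a positive measure $\nu$ on
$\R^k$ such that $\int e^{x\cdot y}\dd\nu(y)$ is finite for
$x\in2U_0$ and equals $F(x)$ for $x\in\varLambda\cap2U_0$.
\end{lem}

\begin{proof}
Choose linearly independent $v_1,\dots,v_k\in\varLambda$ such
that the box $\varPi=\{\sum t_iv_i\colon|t_i|\leq2\}$ lies in
$U$, and choose $U_0$ with $4U_0\subseteq\varPi$. Let $C$ be the
maximum of $F$ over the vertices of $\varPi$.

We show that $F\leq C$ on $\varLambda\cap\varPi$. Each point of
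this set generates, together with $v_1,\dots,v_k$, a lattice
$\varLambda_0$. Consider the points of the finite set
$\varLambda_0\cap\varPi$ at which $F$ is largest, and let
$z=\sum t_iv_i$ be an extreme point of their convex hull. Then
$z$ is not the midpoint of two distinct points of
$\varLambda_0\cap\varPi$. If $|t_i|\leq1$, then
$z\pm v_i\in\varPi$; so $|t_i|>1$ for all $i$. Let $v$ be the
vertex whose coordinates have the same signs as the $t_i$. Then
$2z-v\in\varPi$, which forces $z=v$.

Let $x,x+r\in\varLambda\cap2U_0$ and $nr\in2U_0$, where
$n\in\N$. The sequence $\{F(x+jr)\}_{j=0}^n$ is convex and takes
values in $[0,C]$, so $F(x+r)-F(x)\leq C/n$. Hence $F$ is
uniformly continuous on $\varLambda\cap2U_0$. Apply
\eqref{widder} to its continuous extension.
\end{proof}

\chapter{The Moment Problem on a Cone}
In this chapter we solve the moment problem on a cone and on its
translates. Section \ref{s-scalar} gives two ways of showing
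that operators of a representation are proportional. They are
combined in Section \ref{s-exist} to obtain representing
measures (see Proposition \ref{exist}). Uniqueness is the
subject of Section \ref{s-det}.

\section{Scalar elements}\label{s-scalar}
It is convenient to name two sets of assumptions.
\begin{equation}\tag{AS1}\label{as1}
\begin{minipage}{.8\textwidth}
$H$ is a cone in a $*$-group $G$, $c$ is either $0$ or a
hermitian element of $H$, and $J=c+H$.
\end{minipage}
\end{equation}
\begin{equation}\tag{AS2}\label{as2}
\begin{minipage}{.8\textwidth}
\eqref{as1} holds, and $\pi$ is a representation of $J^0$ on
$\D$ such that $\pi'=\C I$ and $\pi(J)\neq\{0\}$.
\end{minipage}
\end{equation}
Under \eqref{as1}, $J$ is a $*$-subsemigroup of $G$ satisfying
\eqref{arch}. Under \eqref{as2}, $\pi(h)\neq0$ for every
$h\in J$, by \eqref{nil}. We write $\D_J$ for the linear span of
$\pi(J)\D$.

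Suppose \eqref{as2} holds. Call $g\in G$ \emph{scalar} if there
is $\lambda(g)\in\C\setminus\{0\}$ such that
$\pi(u)=\lambda(g)\pi(v)$ for all $u,v\in J$ with $u-v=g$. It is
enough to check this for one pair $u,v$. Indeed, let $u'-v'=g$
and $T=\pi(u')-\lambda(g)\pi(v')$. Then $T\pi(v)=0$. By
\eqref{arch}, $T$ is nilpotent, and so $T=0$.

The scalar elements form a $*$-subgroup $Z$ of $G$, and
$\lambda$ is a character of $Z$. If $N$ is a subgroup of
$Z\cap\Gh$, then the formula
\begin{equation}\label{enlarge}
\pi(h+n)=\lambda(n)\pi(h),\qquad h\in J,\ n\in N,
\end{equation}
extends $\pi$ to a representation of $(J+N)^0$ with the same
$\pi'$, $Z$ and $\lambda$.

\begin{lem}\label{angular}
Suppose \eqref{as2} holds. If $k\in G$, $J+k=J$ and
$m(k+k^*)\in Z$ for some $m\in\N$, then $k\in Z$. Moreover, if
$J=G$, then $\pi$ sends the zero of $G$ to $I$.
\end{lem}

\begin{proof}
For $h,h'\in J$ and $\xi,\eta\in\D$ we have
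\[
\is{\pi(h+k)\xi}{\pi(h')\eta}=\is{\pi(h)\xi}{\pi(h'+k^*)\eta}.
\]
So $T\pi(h)\xi=\pi(h+k)\xi$ and
$T^\dagger\pi(h)\xi=\pi(h+k^*)\xi$ define commuting, formally
adjoint operators on $\D_J$. The $m$th power of the symmetric
operator $T^\dagger T$ is a scalar, and hence $T$ is bounded.
Extend $T$ by continuity, and by zero on $\D_J^\perp$. Then
$T^*$ extends $T^\dagger$ and
\[
\is{T\pi(h)\xi}{\eta}=\is{\xi}{\pi(h^*+k^*)\eta}
=\is{T\xi}{\pi(h^*)\eta}.
\]
Thus $T\in\pi'=\C I$, which means that $k\in Z$. For $k=0$ the
operator $T$ is the projection onto the closure of $\D_J$, so
$\D_J$ is dense. If $J=G$, then the zero of $G$ is sent to a
symmetric operator which is the identity on $\D_J$, hence on
$\D$.
\end{proof}

\begin{lem}\label{radial}
Suppose \eqref{as2} holds. Let $N\subseteq R\subseteq\Gh$ be
subgroups such that $N\subseteq Z$ and $H+N=H$. Assume that
$R/N$ is isomorphic to a group $\varLambda\subseteq\Q^k$ which
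is dense in $\R^k$. Then $2R\subseteq Z$, and $H+2R$ is a cone.
\end{lem}

\begin{proof}
Write $\bar q\in\varLambda$ for the class of $q\in R$. By
\eqref{arch} and Lemma \ref{openness}, for each $h\in H$ we have
$h+q\in H$ whenever $\bar q$ is small enough. The same then
holds for $J$. Suppose $mg=h+2q$, where $h\in H$ and $q\in R$.
Choose $q'\in R$ with $\bar q-m\bar q'$ small. Then
$m(g-2q')\in H$, so $g\in H+2R$. Thus $H+2R$ is a cone.

The character $\lambda$ is real on $N$. Extend $|\lambda|$ from
$N$ to a homomorphism $\kappa\colon R\to(0,\infty)$. For a
formal finite sum $w=\sum h_i\otimes\xi_i$, with $h_i\in J$ and
$\xi_i\in\D$, choose an open cube $U$ centred at $0$ such that
$h_i+q\in J$ for all $i$ whenever $\bar q\in2U$. For such $q$ put
\[
w^q=\kappa(q)^{-1}\sum_i\pi(h_i+q)\xi_i .
\]
The inner product $\is{w^q}{w^{q'}}$ depends only on $q+q'$.
Since $\lambda(2n)=\kappa(2n)$ for $n\in N$, the vector $w^{2q}$
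depends only on $\bar q\in U$; we denote it by $w(\bar q)$. Put
\[
F(\bar q)=\is{w(\bar q)}{w(0)}=\|w^q\|^2,\qquad\bar q\in U .
\]
If $\bar q\pm\bar r\in U$, then
$2F(\bar q)=2\is{w^{q+r}}{w^{q-r}}\leq
F(\bar q+\bar r)+F(\bar q-\bar r)$. Let $U_0$ be as in Lemma
\ref{laplace}. For $x,x'\in\varLambda\cap U_0$ we have
$F(x+x')=\is{w(x)}{w(x')}$. Hence that lemma gives a measure
$\nu_w$ such that $w(x)\mapsto e^{x\cdot y}$ extends to an
isometry of the closed span of these vectors into $L^2(\nu_w)$.
Consequently, for each $\eta$ in the completion of $\D$ there is
a complex measure $\nu_{w,\eta}$, with a density in
$L^2(\nu_w)$, such that
\begin{equation}\label{nuw}
\is{w(x)}{\eta}=\int e^{x\cdot y}\dd\nu_{w,\eta}(y),\quad
x\in\varLambda\cap U_0,\qquad
\|\nu_{w,\eta}\|\leq\|w(0)\|\,\|\eta\| .
\end{equation}

A complex measure whose Laplace transform converges absolutely
near $0$ is determined by the values of that transform on
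$\varLambda$ near $0$. So $\nu_{w,\eta}$ is linear in $w$ and
antilinear in $\eta$, and it is zero if $\eta\perp\D_J$. Hence
for every Borel set $\varDelta\subseteq\R^k$ there is a
contraction $B=B(\varDelta)$, vanishing on $\D_J^\perp$ and with
range in the closure of $\D_J$, such that
$\is{Bw(0)}{\eta}=\nu_{w,\eta}(\varDelta)$. For small $x$ and
$\xi,\eta\in\D$ we have
\[
\is{w(x)}{w'(0)}=\is{w(0)}{w'(x)},\qquad
\is{(h\otimes\xi)(x)}{\eta}=\is{\xi}{(h^*\otimes\eta)(x)} .
\]
By uniqueness, the first identity gives $B=B^*$. The second gives
\[
\is{B\pi(h)\xi}{\eta}=\is{\xi}{B\pi(h^*)\eta}
=\is{B\xi}{\pi(h^*)\eta}.
\]
Thus $B\in\pi'$. So $B(\varDelta)=\nu(\varDelta)I$ for a
probability measure $\nu$.

Now fix $h\in J$ and take $w=h\otimes\xi$. The cube $U_0$ does
not depend on $\xi$, and \eqref{nuw} becomes
\[
\pi(h+2q)=\kappa(2q)\int e^{\bar q\cdot y}\dd\nu(y)\;\pi(h),
\qquad\bar q\in U_0 .
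\]
Hence $2q\in Z$ whenever $\bar q\in U_0$. The dense group
$\varLambda$ is generated by $\varLambda\cap U_0$, and therefore
$2R\subseteq Z$.
\end{proof}

\section{Existence of representing measures}\label{s-exist}

\begin{pro}\label{exist}
Suppose \eqref{as1} holds. Assume that either $\Gamma(H)=\{0\}$,
or $c=0$ and $H$ satisfies \eqref{G}. Then $J^0$ is completely
semiperfect.
\end{pro}

\begin{proof}
By Lemma \ref{soft}(iv), it suffices to show that every $\pi$
satisfying \eqref{as2} is scalar. By Zorn's lemma there is a
subgroup $N\subseteq Z\cap\Gh$ which is maximal subject to
$H_1=H+N$ being a cone. Put $J_1=c+H_1$ and extend $\pi$ to
$J_1^0$ by \eqref{enlarge}. Below, Lemmas \ref{angular} and
\ref{radial} are applied to this extension.

We first show that $\Gh/N$ is torsion-free. Let $k\in\Gh$ and
$mk\in N$. As $H_1$ is root-closed, $H_1+k=H_1$. By Lemma
\ref{angular}, $k\in Z$. Since $H+N+\Z k=H_1$, maximality gives
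$k\in N$.

Next we show that $\Gh/N$ is free. If it is not, then by
\eqref{pontr} it has a subgroup $R/N$ of finite rank $k$ which
is not finitely generated. Take $k$ minimal, and identify $R/N$
with a subgroup $\varLambda$ of $\Q^k$. If $\varLambda$ were not
dense in $\R^k$, it would have a nonzero homomorphism into $\Z$.
The kernel would have rank $k-1$ and would be finitely
generated, and then so would $\varLambda$. Hence $\varLambda$ is
dense. By Lemma \ref{radial} and maximality, $2R\subseteq N$.
This is impossible, since $R/N$ is nonzero and torsion-free.

It follows that the rank of $\Gh/N$ does not exceed that of
$\Gamma(H)$. Suppose $N=\Gh$. Then $0\in H_1$, so $J_1=H_1=G$.
By Lemma \ref{angular}, $Z=G$ and $\pi(g)=\lambda(g)I$ for all
$g\in G$.

There remains the case $\Gh/N\cong\Z$, in which $c=0$. Let $d$
be a grading with $d(G)=\Z$ which is proportional to
$g\mapsto(g+g^*)+N$. Then $\ker d=\{k\colon k+k^*\in N\}$. If
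$d$ vanishes at some $h\in H$, then $h+h^*\in N$, so $0\in H_1$
and $H_1=G$. Otherwise $d$ has constant sign on the semigroup
$H$, say $d>0$. A twist of $d$ on $H_1$ would be a twist on $H$,
so $H_1=\{d>0\}$ by Lemma \ref{half}. In both cases
$H_1+k=H_1$ for $k\in\ker d$, and Lemma \ref{angular} gives
$\ker d\subseteq Z$.

Choose $e\in H_1$ with $d(e)=1$. Then $\pi(e^*)=\omega^2\pi(e)$
for some $\omega$ of modulus one, and $A=\omega\pi(e)$ is
symmetric. For $h\in H_1$ the operator $\pi(h)$ is a multiple of
$A^{d(h)}$. Nonpositive powers occur only if $H_1=G$, and then
$A$ is a bijection of $\D$ by Lemma \ref{angular}. The operator
$A$ has a selfadjoint extension in a larger Hilbert space. Let
$B$ be the compression of one of its spectral projections to the
completion of $\D$. Then $\is{BA\xi}{\eta}=\is{B\xi}{A\eta}$ for
$\xi,\eta\in\D$. This identity passes to all powers of $A$ that
occur, so $B\in\pi'=\C I$. Since this is true of every spectral
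projection, $A$ is a multiple of $I$. Hence $\pi$ is scalar.
\end{proof}

\section{Determinacy}\label{s-det}

\begin{pro}\label{determ}
Let $H$ be a cone in $G$ with $\Gamma(H)=\{0\}$. Let $\mu$ be a
complex Borel measure on $\widehat G$ such that, for every
$h\in H$, the function $\gamma\mapsto\gamma(h)$ is integrable
and has integral zero. Then $\mu=0$.
\end{pro}

\begin{proof}
Put $V=\Gh\otimes\R$ and $\bar g=(g+g^*)\otimes\frac12$ for
$g\in G$. Call a subset of $V$ closed if it meets every
finite-dimensional subspace in a closed set. We claim that the
group $\varLambda=\{2\bar q\colon q\in\Gh\}$ is dense in this
topology. Translations and $v\mapsto-v$ are homeomorphisms, so
the closure $\varLambda_1$ of $\varLambda$ is a group. Let $W$
be the largest subspace contained in $\varLambda_1$. Every
finite-dimensional subspace of $V/W$ is the image of a subspace
$V_0$ with $V_0\cap W=\{0\}$. The closed group
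$\varLambda_1\cap V_0$ contains no line, so it is finitely
generated. By \eqref{pontr}, the image of $\varLambda$ in $V/W$
is free. It is a quotient of $\Gh$, and $\Hom(\Gh,\Z)=\{0\}$.
Hence this image is zero, and $W=V$.

For $\gamma\in\widehat G$ let $y_\gamma$ be the linear
functional on $V$ with $|\gamma(g)|=e^{y_\gamma(\bar g)}$. Fix
$h\in H$. Choose $q_i\in\Gh$ such that $\{\bar q_i\}$ is a basis
of $V$, and $m_i\in\N$ such that $m_ih\pm q_i\in H$. Put
$U=\{\sum t_i\bar q_i\colon\sum m_i|t_i|<1\}$ and
\[
\varPhi(v+\mathrm iv')=\int\gamma(h)\,
e^{y_\gamma(v)+\mathrm iy_\gamma(v')}\dd\mu(\gamma),\qquad
v\in U,\ v'\in V .
\]
By convexity, the modulus of the integrand is at most a convex
combination of $|\gamma(h)|$ and the functions
$|\gamma(m_ih\pm q_i)|^{1/m_i}$, which are integrable. So
$\varPhi$ is holomorphic in any finite number of coordinates.
Let $q\in\Gh$ and $2\bar q\in U$. Then $h+2q\in H$ by Lemma
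\ref{openness}, and $e^{y_\gamma(2\bar q)}=\gamma(2q)$. Thus
$\varPhi(2\bar q)=0$. The set of those $v\in V$ for which
$v\notin U$ or $\varPhi(v)=0$ is closed and contains
$\varLambda$. Hence $\varPhi=0$ on $U$, and so on
$U+\mathrm iV$. In particular,
\[
\int\gamma(h)e^{\mathrm iy_\gamma(v)}\dd\mu(\gamma)=0,\qquad
h\in H,\ v\in V .
\]

By uniqueness of the Fourier transform, the exponential may be
replaced here by any bounded Borel function of finitely many
values of $y_\gamma$. Take
$e^{\mathrm iy_\gamma(v)}\min\{n,|\gamma(h)|^{-1}\}$ and let
$n\to\infty$. With $\omega_\gamma=\gamma/|\gamma|$ we get
$\int\omega_\gamma(g)e^{\mathrm iy_\gamma(v)}\dd\mu=0$ for
$g\in H$. Since $\omega_\gamma(h-h')=\omega_\gamma(h+h'^*)$,
this holds for all $g\in G$. These integrands form a
multiplicative group of unimodular functions which generates the
Borel $\sigma$-algebra of $\widehat G$. By the monotone class
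theorem, $\mu=0$.
\end{proof}

\chapter{Perfectness and Semiperfectness}
Section \ref{s-obs} shows that \eqref{G} is necessary for
semiperfectness of any separative $*$-monoid. The two
characterizations are proved in Section \ref{s-main} (see
Theorems \ref{semiperfect} and \ref{perfect}). Section
\ref{s-fg} deals with finitely generated $*$-monoids, and
Section \ref{s-ex} contains examples.

\section{Two obstructions}\label{s-obs}
The proof of the next lemma rescales a counterexample on $\R^2$
into a small neighbourhood of a character. A similar rescaling
was used by Scheiderer \cite{Sche} to rule out degree bounds for
sums of squares.

\begin{lem}\label{jets}
Let $\{\sigma_z\}_{z\in\R^2}$ be characters of a $*$-monoid $S$
such that the functions $\tilde p(z)=\hat p(\sigma_z)$,
$p\in\C[S]$, are smooth. Suppose that
\begin{enumerate}
\item[(i)] the functionals $p\mapsto\partial_1\tilde p(0)$ and
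$p\mapsto\partial_2\tilde p(0)$ are linearly independent,
\item[(ii)] there are a positive functional $L_0$ and constants
$C_\beta$ such that
$|\partial^\beta\tilde p(0)|^2\leq C_\beta L_0(p^*p)$ for all
$\beta\in\Z_+^2$ and $p\in\C[S]$.
\end{enumerate}
Then $S$ is not semiperfect.
\end{lem}

\begin{proof}
By \cite{BCJ,Sch}, there are a polynomial $P\geq0$ on $\R^2$ and
a positive functional $\varTheta$ on $\C[z_1,z_2]$ such that
$\varTheta(P)<0$. Let $r=\deg P$, and let $T_p$ be the Taylor
polynomial of $\tilde p$ at $0$ of order $r$. For
$0<\varepsilon\leq1$ put
$\varTheta_\varepsilon(p)=\varTheta(T_p(\varepsilon z))$. The
polynomial $|T_p|^2-T_{p^*p}$ has only terms of degrees
$r+1,\dots,2r$. By (ii), its coefficients are bounded by a
constant times $L_0(p^*p)$. Hence there is $C$, independent of
$\varepsilon$, such that
$L_\varepsilon=\varTheta_\varepsilon+C\varepsilon^{r+1}L_0$ is a
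positive functional.

By (i), there are hermitian $p_1,p_2\in\C[S]$ with
$\tilde p_j(z)=z_j+O(|z|^2)$. For $|\beta|\leq r$ we have
$\varepsilon^{-|\beta|}L_\varepsilon(p_1^{\beta_1}p_2^{\beta_2})
\to\varTheta(z^\beta)$ as $\varepsilon\to0$. So the element
$F_\varepsilon=P(p_1/\varepsilon,p_2/\varepsilon)$ satisfies
$\hat F_\varepsilon\geq0$ on $\widehat S$, while
$L_\varepsilon(F_\varepsilon)\to\varTheta(P)<0$.
\end{proof}

\begin{pro}\label{necess}
If a separative $*$-monoid $S$ is semiperfect, then each of its
symmetric components satisfies \eqref{G}.
\end{pro}

\begin{proof}
Let $H$ be a symmetric component and let $X=X_H$. We extend
additive maps from $H$ to $X$ by means of $s\mapsto[s]$. In the
formulas below, $\sigma_z(s)$ and $L_0(x^s)$ are zero for
$s\notin X$.

Suppose $d=(d_1,d_2)$ is a pair of independent gradings. For
$s\in X$ put $\sigma_z(s)=e^{z\cdot d(s)}$ and
$L_0(x^s)=e^{3|d(s)|^2}$. If
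$\tilde p(z)=\sum_{n\in\Z^2}u_ne^{z\cdot n}$, then $L_0(p^*p)$
is the left-hand side of \eqref{diag}. By \eqref{diag} and the
Cauchy--Schwarz inequality, Lemma \ref{jets} applies. This is a
contradiction.

Suppose now that $\alpha$ is a twist of a grading $d$. Applying
$|\alpha|\leq d$ to $ms+h$ and letting $m\to\infty$, we see that
this inequality holds on $X$. For $s\in X$ put
\[
\sigma_z(s)=e^{z_1d(s)+\mathrm iz_2\alpha(s)},\qquad
L_0(x^s)=e^{3d(s)^2-|\alpha(s)|}.
\]
Condition (i) of Lemma \ref{jets} holds, because $d$ and
$\alpha$ are nonzero and have opposite parity under the
involution. Write $\tilde p(z)=\sum_{n\geq0}e^{nz_1}u_n(z_2)$,
where $u_n$ is a trigonometric polynomial with frequencies in
$[-n,n]$. Regard $u_n$ as an element of
$L^2\big(\frac{\mathrm dt}{\pi(1+t^2)}\big)$. Then $L_0(p^*p)$
is again the left-hand side of \eqref{diag}. Let $\psi$ be a
Schwartz function whose Fourier transform equals $1$ on
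$[-1,1]$. Then
\[
u_n^{(j)}(0)=(n+1)^{j+1}\int u_n(t)\,\psi^{(j)}(-(n+1)t)\dd t ,
\]
and hence $|u_n^{(j)}(0)|\leq C_j(n+1)^{j+1}\|u_n\|$. Together
with \eqref{diag}, this gives condition (ii) of Lemma
\ref{jets}, and we again reach a contradiction.
\end{proof}

\section{The characterizations}\label{s-main}
We can now prove the main results of the paper.

\begin{thm}\label{semiperfect}
Let $S$ be a seminormal $*$-monoid. Then the following
conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is semiperfect,
\item[(ii)] $S$ is completely semiperfect,
\item[(iii)] for every symmetric component $H$ of $S$, the group
$\Gamma(H)$ has rank at most $1$ and no grading of $H$ has a
twist.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii) This is Proposition \ref{necess}.

(iii)$\Rightarrow$(ii) Each symmetric component $H$ is a cone in
$G_H$. By Proposition \ref{exist} with $c=0$, the $*$-monoid
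$H^0$ is completely semiperfect. Apply Theorem \ref{glue}.

(ii)$\Rightarrow$(i) Obvious.
\end{proof}

Twists cannot occur when the involution is the identity. In that
case a seminormal $*$-monoid is semiperfect exactly when no
component has two independent homomorphisms into $\Z$.

The hypothesis of the next theorem holds for every seminormal
$*$-monoid.

\begin{thm}\label{perfect}
Let $S$ be a separative $*$-monoid whose symmetric components
have nonempty conductors. Then the following conditions are
equivalent:
\begin{enumerate}
\item[(i)] $S$ is perfect,
\item[(ii)] every scalar moment function on $S$ has only one
representing measure,
\item[(iii)] no symmetric component of $S$ has a nonzero grading.
\end{enumerate}
Moreover, these conditions imply that $S$ is completely
semiperfect. The implication {\em(ii)}$\Rightarrow${\em(iii)}
does not need the hypothesis on conductors.
\end{thm}

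\begin{proof}
(i)$\Rightarrow$(ii) Obvious.

(ii)$\Rightarrow$(iii) Let $d$ be a nonzero grading of a
symmetric component $H$, and let $\gamma_t(g)=e^{td(g)}$. The
map $\R\ni t\mapsto\tilde\gamma_t\in\widehat S$ is continuous
and injective. Since $\int e^{nt-t^2}\sin(2\pi t)\dd t=0$ for
$n\in\Z$, it sends the two measures
$(1\pm\sin2\pi t)e^{-t^2}\dd t$ to distinct measures with the
same moment function.

(iii)$\Rightarrow$(i) The conductor of a symmetric component $H$
is a $*$-ideal, so it contains a hermitian element $c$. Then
$J=c+\overline H$ is a $*$-ideal of $H$, and
$\Gamma(\overline H)=\{0\}$. By Proposition \ref{exist} and
Theorem \ref{glue}, $S$ is completely semiperfect.

Let $\mu$ be the difference of two measures with the same moment
function. Restrict $\mu$ to the set of characters that do not
vanish on $H$, and let $\mu_H$ be its image on $\widehat{G_H}$
under $\sigma\mapsto\sigma|_H$. Proposition \ref{determ},
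applied to the cone $\overline H$ and the measure
$\gamma(c)\dd\mu_H(\gamma)$, shows that $\mu_H=0$. Now let
$s_1,\dots,s_n\in S$, and let $\varDelta_1,\dots,\varDelta_n$ be
Borel subsets of $\C\setminus\{0\}$. If $H$ is the component of
$\sum(s_i+s_i^*)$, then
\[
\mu\{\sigma\colon\sigma(s_i)\in\varDelta_i\text{ for all }i\}
=\mu_H\{\gamma\colon\gamma([s_i])\in\varDelta_i
\text{ for all }i\}=0 .
\]
Sets of this form are closed under intersection, include
$\widehat S$ and generate the Borel $\sigma$-algebra. Hence
$\mu=0$.
\end{proof}

\section{The finitely generated case}\label{s-fg}
Here seminormality need not be assumed. For the identical
involution the classification is due to Bisgaard \cite{B5}. For
a general involution see his necessary condition and
announcement in \cite{B4}.

\begin{thm}\label{fg}
Let $S$ be a finitely generated separative $*$-monoid. Then the
following conditions are equivalent:
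\begin{enumerate}
\item[(i)] $S$ is semiperfect,
\item[(ii)] $S$ is completely semiperfect,
\item[(iii)] for every symmetric component $H$, with $G=G_H$,
the rank of $\Gh$ is at most $1$, and either $H=G$ or
$H=\{g\in G\colon d(g)>0\}$ for a grading $d$.
\end{enumerate}
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(ii) Clearly $S$ is seminormal and each
$\Gamma(H)$ has rank at most $1$. For $h\in H$ and $g\in G$, the
progression $h+\Z(g-g^*)$ lies in $H$, and every grading is
constant on it. A twist $\alpha$ would be bounded there, which
forces $\alpha(g)=0$. So there are no twists, and Theorem
\ref{semiperfect} applies.

(ii)$\Rightarrow$(i) Obvious.

(i)$\Rightarrow$(iii) Call $W\subseteq S$ a \emph{face} if
$\one_W\in\widehat S$. A face is generated by the generators of
$S$ that it contains. So there are finitely many faces, and
$X=X_H$ and $G$ are finitely generated. By Proposition
\ref{necess}, $H$ satisfies \eqref{G}, and the rank of $\Gh$ is
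at most $1$. Assume $H\neq G$. Then $0\notin H$, so $h+h^*$ has
infinite order for each $h\in H$. Hence $\Gh$ has rank one, and
there is a grading $d$ with $d(G)=\Z$ and $d>0$ on $H$. Put
$K=\ker d$. If $g\in K$, then $g+g^*$ has finite order, and all
characters of $G$ are positive at $g+g^*$. These characters
separate points, so $g^*=-g$.

We have $d([s])\geq0$ on $X$, so $Y=\{s\in X\colon d([s])=0\}$
is a face. Its image $K_0=[Y]$ is a subgroup of $K$, and
$H+K_0=H$. Let $\beta\colon K\to\R$ be additive and vanish on
$K_0$. Checking on the generators of $X$, we see that a small
multiple of $g\mapsto\beta(g-g^*)$ is dominated by $d$. By
\eqref{G}, $\beta=0$. Thus $K/K_0$ is finite. It follows from
this and \eqref{arch} that $H$ contains every $g$ for which
$d(g)$ is large.

Suppose that $H\neq\{d>0\}$. Choose $g_0\notin H$ with
$k=d(g_0)\geq1$ as large as possible. We construct a positive
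functional which has no representing measure. Fix $e\in G$ with
$d(e)=1$. Every character $\chi$ of $K/K_0$ extends to a
unimodular $\gamma_\chi\in\widehat G$: let $\gamma_\chi(e)$ be a
square root of $\chi(e-e^*)$. We take $\gamma_1=1$. Let
$\mathscr F$ be the set of faces $W$ with
$Y\subseteq W\subseteq X$. For $W\in\mathscr F$ define a
$*$-homomorphism $\theta_{W,\chi}\colon\C[S]\to\C[t]$ by
\[
\theta_{W,\chi}(x^s)=\gamma_\chi([s])\,t^{d([s])}\ \text{ if }
s\in W,\qquad\theta_{W,\chi}(x^s)=0\ \text{ otherwise.}
\]

Let $X^\circ$ be the set of elements of $X$ that lie in no other
member of $\mathscr F$. As $\mathscr F$ is closed under
intersection, inclusion--exclusion gives
$\one_{X^\circ}=\sum_{W\in\mathscr F}a_W\one_W$ with $a_X=1$. We
claim that $[X^\circ]\subseteq H$. Let $s\in X^\circ$, let $y$
be the sum of the generators of $Y$, and put $u=s+y$. The face
$\{a\colon a\preceq u+u^*\}$ contains $Y$ and $s$, so it equals
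$X$. Hence $u+u^*\in H$ and $d([u])>0$. For large $n$ the
element $h=n[u]$ of $G$ lies in $H$. Every character of $S$
takes the same value at $nu$ and at $h$, whether or not it
vanishes on $H$. So $nu=h$, whence $u\in H$ and
$[s]=u-[y]\in H$.

Write $f_n$ for the coefficient of $t^n$ in $f\in\C[t]$. Then
\[
\sum_{W,\chi}a_W\overline{\gamma_\chi(g_0)}\,
\theta_{W,\chi}(p)_k=0,\qquad p\in\C[S].
\]
Indeed, for $p=x^s$ the sum can be nonzero only if
$s\in X^\circ$ and $[s]\in g_0+K_0$, and this is excluded by the
claim. Hence there is $C$ such that
\begin{equation}\label{depend}
|\theta_{X,1}(p)_k|^2\leq
C\sum_{(W,\chi)\neq(X,1)}|\theta_{W,\chi}(p)_k|^2,\qquad
p\in\C[S].
\end{equation}
Define functionals on $\C[t]$ by $\ell(t^n)=e^{3(n-2k)^2}$ and
$\ell'(f)=\ell(f)-2f_{2k}$. By \eqref{diag},
$\ell(|f|^2)\geq\frac12\sum_ne^{12(n-k)^2}|f_n|^2$. Since
$(|f|^2)_{2k}\leq\sum_n|f_n|^2$, we get
$\ell'(|f|^2)\geq-2|f_k|^2$. By \eqref{depend}, the functional
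\[
L=\ell'\circ\theta_{X,1}
+4C\sum_{(W,\chi)\neq(X,1)}\ell\circ\theta_{W,\chi}
\]
is positive.

Let $g_1,\dots,g_m$ represent the cosets of $K_0$ in $\{d=k\}$.
By the choice of $k$, all $g_i+g_j^*$ lie in $H$. Put
$F=\sum_{i,j}x^{g_i+g_j^*}$. At a character which vanishes on
$H$ the value of $\hat F$ is zero. At any other character it has
the form $|\sum_i\gamma(g_i)|^2$. So $\hat F\geq0$. Moreover,
$\theta_{W,\chi}(F)=0$ if $W\neq X$ or $\chi\neq1$, and
$\theta_{X,1}(F)=m^2t^{2k}$. Thus $L(F)=-m^2<0$, which
contradicts (i).
\end{proof}

\section{Examples}\label{s-ex}
The first example shows that perfectness of a cone does not
require divisibility of its elements.

\begin{exa}
Let $G$ be the additive group of the ring
$\Z[\mathrm i,(2+\mathrm i)^{-1}]$, with the identical
involution. Only one of the two Gaussian primes over $5$ is
inverted. So $G\cap\R=\Z$, and no nonzero element of $G$ is
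divisible by arbitrarily large integers. A homomorphism $G\to\Z$
extends to a real-linear functional on $\C$. It is zero, because
$G$ is dense in $\C$.

Let $S$ and $H$ be the intersections of $G$ with the closed and
the open first quadrant. Then $S$ is seminormal, and its
components are $\{0\}$, $\N$, $\mathrm i\N$ and $H$. By Theorems
\ref{semiperfect} and \ref{perfect}, $H\cup\{0\}$ is perfect,
while $S$ is completely semiperfect but not perfect. Note that
every element of $S$ has a multiple in the submonoid
$\Z_++\mathrm i\Z_+$, which is not semiperfect.
\end{exa}

The second example shows the effect of the involution.

\begin{exa}
Let $\varOmega=-\varOmega$ be a nonempty open convex subset of
$\R^k$, and let
\[
S=\{0\}\cup\{(q,n)\in\Q^k\times\N\colon q/n\in\varOmega\}.
\]
The components of $S$ are $\{0\}$ and its complement, whose
gradings are the multiples of $(q,n)\mapsto n$. With the
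identical involution, $S$ is semiperfect for every $\varOmega$.
With the involution $(q,n)^*=(-q,n)$, a twist exists exactly
when a nonzero linear functional is bounded on $\varOmega$. In
that case, therefore, $S$ is semiperfect if and only if
$\varOmega=\R^k$.
\end{exa}

Seminormality cannot simply be omitted from Theorem
\ref{semiperfect}. The components of $\{0,2,3,\dots\}$ satisfy
\eqref{G}, but this monoid is not semiperfect, by Theorem
\ref{fg}. Conditions (i) and (ii) of Theorem \ref{semiperfect}
are not equivalent in general either (see \cite{B6}). As for
perfectness, Theorem \ref{perfect} leaves open the case of empty
conductors, where sufficient conditions such as those of
\cite{BS2} are available. We do not know the answer even in rank
one.

\begin{opq}\label{open}
Let $S$ be a submonoid of the nonnegative rationals such that
$S\setminus\{0\}$ has empty conductor. When is $S$ perfect?
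\end{opq}

\begin{thebibliography}{99}
\bibitem{BCJ} C. Berg, J. P. R. Christensen, C. U. Jensen, A
remark on the multidimensional moment problem, \emph{Math. Ann.}
\textbf{243} (1979), 163--169.
\bibitem{BCR} C. Berg, J. P. R. Christensen, P. Ressel,
\emph{Harmonic Analysis on Semigroups}, Springer, 1984.
\bibitem{B1} T. M. Bisgaard, Characterization of perfect
involution groups, \emph{Math. Scand.} \textbf{65} (1989),
245--258.
\bibitem{B2} T. M. Bisgaard, The two-sided complex moment
problem, \emph{Ark. Mat.} \textbf{27} (1989), 23--28.
\bibitem{B3} T. M. Bisgaard, Separation by characters or
positive definite functions, \emph{Semigroup Forum} \textbf{53}
(1996), 317--320.
\bibitem{B4} T. M. Bisgaard, Semiperfect countable
$\C$-separative $C$-finite semigroups, \emph{Collect. Math.}
\textbf{52} (2001), 55--73.
\bibitem{B5} T. M. Bisgaard, Semiperfect finitely generated
abelian semigroups without involution, \emph{Math. Scand.}
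\textbf{91} (2002), 285--319.
\bibitem{B6} T. M. Bisgaard, On the relation between the scalar
moment problem and the matrix moment problem on $*$-semigroups,
\emph{Semigroup Forum} \textbf{68} (2004), 25--46.
\bibitem{BR} T. M. Bisgaard, P. Ressel, Unique disintegration of
arbitrary positive definite functions on $*$-divisible
semigroups, \emph{Math. Z.} \textbf{200} (1989), 511--525.
\bibitem{BS1} T. M. Bisgaard, N. Sakakibara, A reduction of the
problem of characterizing perfect semigroups, \emph{Math.
Scand.} \textbf{91} (2002), 55--66.
\bibitem{BS2} T. M. Bisgaard, N. Sakakibara, Stieltjes perfect
semigroups are perfect, \emph{Czechoslovak Math. J.} \textbf{55}
(2005), 729--753.
\bibitem{BSt} T. M. Bisgaard, J. Stochel, Algebraic sets of
types A, B, and C coincide, arXiv:1601.06264.
\bibitem{Dev} A. Devinatz, The representation of functions as
Laplace--Stieltjes integrals, \emph{Duke Math. J.} \textbf{22}
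(1955), 185--191.
\bibitem{Fu} L. Fuchs, \emph{Infinite Abelian Groups}, Vol. I,
Academic Press, 1970.
\bibitem{NaS} Y. Nakamura, N. Sakakibara, Perfectness of certain
subsemigroups of a perfect semigroup, \emph{Math. Ann.}
\textbf{287} (1990), 213--220.
\bibitem{NiS} K. Nishio, N. Sakakibara, Perfectness of conelike
$*$-semigroups in $\Q^k$, \emph{Math. Nachr.} \textbf{216}
(2000), 155--167.
\bibitem{Pow} R. T. Powers, Self-adjoint algebras of unbounded
operators, \emph{Comm. Math. Phys.} \textbf{21} (1971), 85--124.
\bibitem{Rez} B. Reznick, Forms derived from the
arithmetic-geometric inequality, \emph{Math. Ann.} \textbf{283}
(1989), 431--464.
\bibitem{Sak} N. Sakakibara, Moment problems on subsemigroups of
$\N_0^k$ and $\Z^k$, \emph{Semigroup Forum} \textbf{45} (1992),
241--248.
\bibitem{Sche} C. Scheiderer, Non-existence of degree bounds for
weighted sums of squares representations, \emph{J. Complexity}
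\textbf{21} (2005), 823--844.
\bibitem{SS} C. Scheiderer, K. Schm\"udgen, Moment property and
positivity for some algebras of fractions, arXiv:2408.07390.
\bibitem{Sch} K. Schm\"udgen, An example of a positive
polynomial which is not a sum of squares of polynomials. A
positive, but not strongly positive functional, \emph{Math.
Nachr.} \textbf{88} (1979), 385--390.
\bibitem{Shu} D. S. Shucker, Extensions and generalizations of a
theorem of Widder and of the theory of symmetric local
semigroups, \emph{J. Funct. Anal.} \textbf{58} (1984), 291--309.
\bibitem{StSz} J. Stochel, F. H. Szafraniec, The complex moment
problem and subnormality: a polar decomposition approach,
\emph{J. Funct. Anal.} \textbf{159} (1998), 432--491.
\end{thebibliography}
\end{document}
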